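\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sing}{\mathfrak{S}}
\newcommand{\ph}[1]{\langle #1\rangle}

\title{Finite generation of rational value distributions\\ by read-once formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider read-once formulas built from AND, OR and NOT, evaluated on
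independent random bits. Let $\Gamma_r$ be the set of fractions in $(0,1)$
whose denominators divide a power of $r$. We determine for which $r$
finitely many input probabilities from $\Gamma_r$ suffice to produce every
element of $\Gamma_r$ as an output probability. This was known to be
possible for powers of $2$ and $3$ (Skhirtladze, 1961) and for all $r$ with
two distinct prime factors (Kolpakov, 1991).

We prove that it is impossible in every remaining case, that is, whenever
$r$ is a power of a prime $p\ge5$. The number of generators with denominator
$p^n$ that are needed is
\[
  p^n/n^{2+o(1)}.
\]
The lower bound is a binary additive problem of Goldbach type, which we solve
with the linear sieve and Chen's switching principle. For all sufficiently
large $p$, finite generation also fails for read-once polynomials over every
finite field.
\end{abstract}

\section{Introduction}\label{sec:intro}

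Which laws can a read-once formula produce from independent random inputs?
For polynomials on uniform inputs over a field with at least three elements
there is a geometric obstruction. Yashunsky and Tabalin~\cite{YT}, extending
Yashunsky's result for three elements, confine all these laws to a proper
closed subset of the simplex. On two elements their inequality is vacuous,
and every law can be approximated. What remains there is one of the oldest
questions of the subject: can all fractions to a given base be produced
\emph{exactly} from finitely many of them? See~\cite{Yas} for a survey of the
exact and approximate problems.

For an integer $r\ge2$ put
\[
  \Gamma_r:=\Z[1/r]\cap(0,1).
\]
A set $\Sigma\subset\Gamma_r$ \emph{generates} the numbers $\Pr(\Phi=1)$,
where $\Phi$ is a read-once formula over $\{\wedge,\vee,\neg\}$ whose inputs
are independent and equal $1$ with probabilities taken from $\Sigma$. These
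numbers form the closure of $\Sigma$ under $(x,x')\mapsto xx'$ and
$x\mapsto1-x$. We call $\Gamma_r$ \emph{finitely generated} if it is generated
by one of its finite subsets. Negations can be moved to the inputs, so the
same notion is obtained from $\{\wedge,\vee\}$ alone, that is, from
series-parallel networks of random switches.

Let $p$ be prime. Call $x\in\Gamma_p$ \emph{irreducible} if it is not a
product of two elements of $\Gamma_p$, and \emph{indecomposable} if both $x$
and $1-x$ are irreducible. For example, $7/25$ is indecomposable in
$\Gamma_5$. If $x$ is indecomposable, then $\Gamma_p\setminus\{x,1-x\}$ is
closed under both operations, so every generating set contains $x$ or $1-x$.
Conversely, the indecomposable elements generate $\Gamma_p$, by induction on
the denominator. Let $I_p(n)$ be the number of indecomposable elements with
reduced denominator $p^n$.

\begin{theorem}[indecomposable fractions]\label{thm:main}
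For every prime $p\ge5$, the set $\Gamma_p$ is not finitely generated. More
precisely, there is $c_p>0$ such that, as $n\to\infty$,
\[
  c_p\,\frac{p^n}{n^2}\le I_p(n)\le\frac{p^n}{n^{2-o(1)}}.
\]
\end{theorem}

Together with the known positive results, this settles the question for all
bases.

\begin{corollary}[classification]\label{cor:class}
The set $\Gamma_r$ is finitely generated if and only if $r$ is not a power of
a prime $p\ge5$.
\end{corollary}

\begin{proof}
If $r$ is a power of $p\ge5$, then $\Gamma_r=\Gamma_p$ and
Theorem~\ref{thm:main} applies. The other cases are the theorems of
Skhirtladze and Kolpakov, recalled with a proof in
Proposition~\ref{prop:positive}.
\end{proof}

Read-once polynomials are built from field addition, multiplication and
constants, with no variable repeated. They can simulate the Boolean formulas
above, and they can do more: over $\F_2$ they include the exclusive-or gate.
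For large $p$ the extra power does not help.

\begin{theorem}[read-once polynomials]\label{thm:poly}
There is an absolute constant $p_0$ with the following property. Let
$p\ge p_0$ be prime, let $\F$ be a finite field, and let $\Sigma$ be a finite
set of laws on $\F$ with atoms in $\Z[1/p]$. Then infinitely many laws on
$\{0,1\}\subset\F$ with atoms in $\Gamma_p$ are not value distributions of
read-once polynomials on independent inputs with laws in $\Sigma$.
\end{theorem}

The problem goes back to Skhirtladze~\cite{Skh}, who showed that $\{1/2\}$
generates $\Gamma_2$ and $\{1/3,2/3\}$ generates $\Gamma_3$.
Kolpakov~\cite{Kol91} proved finite generation when $r$ has at least two prime
factors. Results of this kind were found again in the study of stochastic
circuits \cite{WB,QRZB,ZLB}. Richer sets of operations behave differently.
Salimov~\cite{Sal} obtained finite generation for every base with a suitable
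system of Boolean functions, and Kolpakov~\cite{Kol92} obtained it for
$\Gamma_5$ and $\Gamma_7$ with networks that need not be series-parallel.

There are two close negative results. Zhou, Loh and Bruck
\cite[Theorem~11]{ZLB} showed that the particular set
$\{1/p,\dots,(p-1)/p\}$ does not generate $\Gamma_p$ when $p\ge5$. Trifonova
showed that $\Gamma_5$ is not finitely generated under the majority gate, and
found necessary conditions for other systems of gates; see her
thesis~\cite{Tri}. To our knowledge, finite generation under $\wedge$ and
$\vee$ had not been decided for any prime $p\ge5$.

The difficulty is arithmetic. A fraction $a/p^n>1/p$ is irreducible if $a$ is
prime, and so is a fraction $a/p^n>2/p$ if $a$ is twice a prime. It would
therefore suffice to solve $p^n=b+2m$ in primes $b,m$ of suitable sizes for
infinitely many $n$. This is a binary problem of Goldbach type. Chen's
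method~\cite{Chen} gives solutions in which $b$ is prime and $m$ has at most
two prime factors, but such an $m$ may well make $2m/p^n$ reducible. The upper
bound in Theorem~\ref{thm:main} shows that there is little room to spare:
indecomposable fractions are, up to a factor $n^{o(1)}$, as rare as the prime
solutions are expected to be.

We use the fact that a divisor of $m$ causes reducibility only if its
logarithm to base $p$ lies, modulo one, in one of two short arcs. We allow $m$
to have up to seven prime factors and sieve according to the positions of
their logarithms on the circle. The framework of the sieve, including the
switching of variables, is Chen's, and the two sifting parameters are those of
Nathanson's exposition \cite[Chapter~10]{Nat}. The reduction and the weights
are specific to our problem. The case $p=5$ is the tight one: the main term
exceeds our bound for the subtracted terms by about one percent.

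After the preliminaries in Section~\ref{sec:prelim}, the argument proceeds in
three steps.
\begin{enumerate}
\item Section~\ref{sec:reduction} bounds $I_p(n)$ from below by a sifting
function, minus a sum over primes, minus the sizes of five exceptional
families.
\item Section~\ref{sec:direct} estimates the first two terms directly.
Section~\ref{sec:switch} estimates the five families by switching.
\item Section~\ref{sec:assembly} shows that the balance is positive and proves
the upper bound.
\end{enumerate}
Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly}. The integrals are
evaluated in Appendix~\ref{app:integrals}, where every estimate can be checked
by hand.

\section{The sets \texorpdfstring{$\Gamma_r$}{Gamma r} and the analytic tools}
\label{sec:prelim}

\subsection{Notation}

Outside Proposition~\ref{prop:positive}, $p\ge5$ is a fixed prime, $N=p^n$,
and $n\to\infty$. The letter $q$, with or without a subscript, denotes a
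prime. Euler's function is $\varphi$ and Euler's constant is $\gamma$. Unless
stated otherwise, implied constants and terms $o(1)$ may depend on $p$ and on
any parameter that has been fixed.

Let $\T=\R/\Z$, and write $|K|$ for the Haar measure of $K\subset\T^j$. A real
interval of length less than one is identified with its image in $\T$. The
\emph{phase} of a positive real number $t$ is
\[
  \ph{t}:=\log_p t \bmod 1\in\T .
\]
For a finite sequence $\cC$ of positive integers, $\cC_d$ is the subsequence
of multiples of $d$, and $S(\cC,z)$ is the number of terms with no prime
factor below $z$.

\subsection{The finitely generated cases}

\begin{proposition}[Skhirtladze \cite{Skh}, Kolpakov \cite{Kol91}]
\label{prop:positive}
If $r$ is a power of $2$ or $3$, or has two distinct prime factors, then
$\Gamma_r$ is finitely generated.
\end{proposition}

\begin{proof}
The numbers $x$ and $1-x$ have the same reduced denominator. By induction it
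is enough to find a finite set $\Sigma_0\subset\Gamma_r$ such that, for all but
finitely many $x\in\Gamma_r$, one of $x,1-x$ equals $vx'$, where
$v\in\Sigma_0$ and $x'\in\Gamma_r$ has a smaller denominator.

For $r=2$ take $v=1/2$. For $r=3$ take $v=1/3$ if $\min(x,1-x)<1/3$. If instead
$1/3<x<2/3$, one of $x,1-x$ has an even numerator, and $v=2/3$ works.

In the last case choose, for each prime $q\mid r$, another prime $q'\mid r$ and
positive integers $i,j$ with $v_q:=(q')^j/q^i\in(1/2,1)$. This is possible
because $\log q'/\log q$ is irrational. Let $x\le1/2$ have a large denominator
$h$. Then $h$ is divisible by one of the chosen powers $q^i$, and
$x/v_q\in\Gamma_r$ has denominator at most $v_qh<h$.
\end{proof}

\subsection{The divisor criterion}

\begin{lemma}[divisor criterion]\label{lem:criterion}
Let $x=a/p^n\in\Gamma_p$ with $p\nmid a$. Then $x$ is reducible if and only if
some divisor $e$ of $a$ satisfies
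\begin{equation}\label{eq:criterion}
  x<e/p^i<1\quad\text{for some }i\in\Z .
\end{equation}
If $e$ satisfies \eqref{eq:criterion}, then so does $a/e$.
\end{lemma}

\begin{proof}
If $x=(e/p^i)(e'/p^j)$ with both factors in $\Gamma_p$ and $p\nmid ee'$, then
$a=ee'$ and both factors lie in $(x,1)$. Conversely, if $e\mid a$ satisfies
\eqref{eq:criterion}, then $xp^i/e=(a/e)/p^{n-i}$ also lies in $(x,1)$.
\end{proof}

\subsection{Sieves and primes}

We quote three standard results, in the forms in which they will be used.

\begin{lemma}[linear sieve; {\cite{Iwa}, \cite[Chapters~11--12]{FI}}]
\label{lem:linear}
Suppose that $|\cC_d|=g(d)X+E_d$, where $X\ge0$ and $g$ is multiplicative with
$0\le g(q)\le\min(1/2,1/(q-1))$. For $D\ge z\ge2$ put $s=\log D/\log z$ and
$V(z)=\prod_{q<z}(1-g(q))$. Let $R$ be the sum of $|E_d|$ over the squarefree
$d<D$ composed of primes below $z$. Then, uniformly as $D\to\infty$,
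\begin{align*}
  S(\cC,z)&\le XV(z)\Bigl(\frac{2e^\gamma}{s}+o(1)\Bigr)+R
    &&(1\le s\le3),\\
  S(\cC,z)&\ge XV(z)\Bigl(\frac{2e^\gamma\log(s-1)}{s}-o(1)\Bigr)-R
    &&(2\le s\le4).
\end{align*}
\end{lemma}

\begin{lemma}[fundamental lemma; {\cite[Theorem~2.5]{HR}}]\label{lem:fund}
There is an absolute constant $u\ge1$ such that the following holds for all
large $N$. From an interval of length $H\ge N^{1/3}$ remove, for each
$q<N^{1/u}$, the integers in $\nu(q)\le\min(3,2q/3)$ residue classes modulo
$q$. The number of integers left lies between $HV/2$ and $2HV$, where
$V=\prod_{q<N^{1/u}}(1-\nu(q)/q)$.
\end{lemma}

\begin{lemma}[mean value theorems]\label{lem:BV}
Fix $A,\varepsilon>0$ and put $D=N^{1/2-\varepsilon}$.
\begin{enumerate}
\item[(a)] One has
\[
 \sum_{d\le D}\ \max_{(a,d)=1}\ \max_{t\le N}
 \Bigl|\pi(t;d,a)-\frac{\pi(t)}{\varphi(d)}\Bigr|\ll\frac{N}{(\log N)^A}.
\]
\item[(b)] Fix $\rho>1$ and let $N^{1/9}\le N_1\le N^{8/9}$. Let $\xi$ be the
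Dirichlet convolution of the indicator of the primes in $(N_1/\rho,N_1]$ with a
sequence supported on $[1,N/N_1]$ and bounded by a fixed constant. Then,
uniformly,
\[
 \sum_{d\le D}\ \max_{(a,d)=1}
 \Bigl|\sum_{m\equiv a\ (d)}\xi(m)-\frac1{\varphi(d)}\sum_{(m,d)=1}\xi(m)\Bigr|
 \ll\frac{N}{(\log N)^A}.
\]
\end{enumerate}
\end{lemma}

Part (a) is the Bombieri--Vinogradov theorem \cite[Theorem~17.1]{IK}. Part (b)
is its bilinear form, which goes back to Motohashi~\cite{Mot}. It is the case
of \cite[Theorem~17.4]{IK} in which the hypothesis is supplied by the
Siegel--Walfisz theorem.

\begin{lemma}[phases of primes]\label{lem:phases}
If $W\subset\T$ is a finite union of arcs, there is a constant $C_W$ with
\[
  \sum_{q\le t,\ \ph q\in W}\frac1q=|W|\log\log t+C_W+o(1)
  \qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Let $0\le\alpha<\beta\le1$. By the prime number theorem with its classical
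error term, the sum of $1/q$ over $p^{j+\alpha}<q\le p^{j+\beta}$ is
\[
  \log\frac{j+\beta}{j+\alpha}+O(j^{-2})=\frac{\beta-\alpha}{j}+O(j^{-2}).
\]
Now sum over $j\ge1$.
\end{proof}

\section{The lower bound: structural reduction}\label{sec:reduction}

\subsection{Marked integers}

Put
\[
  \theta:=\log_p\frac{p}{p-1},\qquad \lambda:=\log_p2,\qquad \kappa:=2\theta .
\]
Since $p>3$, we have $\theta<\min(\lambda,1-\lambda)$. Fix $\delta>0$ with
$\theta+\delta<\min(\lambda,1-\lambda)$; it will be chosen small in
Section~\ref{sec:assembly}. The two arcs in
\[
  \Omega:=[-\theta-\delta,0]\cup[-\lambda-\theta-\delta,-\lambda]\subset\T
\]
are disjoint, so $|\Omega|=\kappa+2\delta$. A positive integer is
\emph{marked} if its phase lies in $\Omega$. It is \emph{split} if it is a
product of two marked integers, both greater than one.

Define
\begin{gather*}
  M:=\frac{p-1}{2p}\,N,\qquad H:=(1-p^{-\delta})M,\\
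  \cA:=\{m\in\Z:\ p^{-\delta}M\le m<M,\ \ N-2m\text{ is prime}\}.
\end{gather*}
For $m\in\cA$ the prime $N-2m$ exceeds $N/p$. Hence $p\nmid m$ once $n\ge2$.

\begin{lemma}[unsplit integers]\label{lem:unsplit}
If $n\ge2$ and $m\in\cA$ is not split, then $x=2m/N$ is indecomposable.
\end{lemma}

\begin{proof}
The numerator of $1-x$ is prime. If $1-x$ were reducible,
Lemma~\ref{lem:criterion} would apply to the divisor $1$ and place a power of
$p$ in $(1-x,1)$. This is impossible because $1-x>1/p$.

Suppose that $x$ is reducible. Since $\log_px\ge-\theta-\delta$,
Lemma~\ref{lem:criterion} gives $2m=ee'$ with
$\ph e,\ph{e'}\in[-\theta-\delta,0)$. We may assume $e=2d$. Then $m=de'$ and
$\ph d\in[-\lambda-\theta-\delta,-\lambda)$. Thus $d$ and $e'$ are marked.
Their phases are nonzero, because $\lambda+\theta+\delta<1$, so both exceed
one and $m$ is split.
\end{proof}

\subsection{What remains after sifting}

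Until the end of the proof of the lower bound, put
\[
  z:=N^{1/8},\qquad y:=N^{1/3}.
\]
An integer $1<m<N$ with no prime factor below $z$ has the form
$m=q_1\cdots q_k$, where $z\le q_1\le\dots\le q_k$ and $k\le7$.
Table~\ref{tab:families} defines five families of such integers. Let $T_i$ be
the number of elements of $\cA$ in family $i$.

\begin{table}[ht]
\centering
\begin{tabular}{cllll}
\toprule
Family & Number of factors & Size condition & Unmarked & Marked\\
\midrule
1 & $k=2$ & $q_1\ge y$ & & $q_1$\\
2 & $k=3$ & $q_2\ge y$ & $q_1$ & $q_2$\\
3 & $k=3$ & & $q_1,q_2$ & $q_3$\\
4 & $k=4$ & $q_3\ge y$ & $q_1,q_2$ & $q_3$\\
5 & $4\le k\le7$ & & $q_1,q_2,q_3$ & \\
\bottomrule
\end{tabular}
\caption{The exceptional families. Factors that are not listed may have any
phase.}
\label{tab:families}
\end{table}

\begin{proposition}[sieve inequality]\label{prop:inequality}
For large $n$,
\begin{equation}\label{eq:inequality}
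  I_p(n)\ge S(\cA,z)
  -\sum_{\substack{z\le q<y\\ q\ \mathrm{marked}}}S(\cA_q,z)
  -\sum_{i=1}^5T_i .
\end{equation}
\end{proposition}

\begin{proof}
Let $m\in\cA$ be split, with no prime factor below $z$ and no marked prime
factor below $y$. By Lemma~\ref{lem:unsplit}, it is enough to show that $m$
belongs to one of the families. Clearly $k\ge2$. Since $m<y^3$, the primes
$q_1,\dots,q_{k-2}$ are below $y$ and hence unmarked.

If $k=2$, both primes are marked, so $q_1\ge y$ and $m$ is in family~1.

If $k=3$, one of the two marked factors of $m$ is prime, so $q_2$ or $q_3$ is
marked. If $q_2$ is marked, then $q_2\ge y$ and $m$ is in family~2. Otherwise
$m$ is in family~3.

If $k\ge4$ and $q_3$ is marked, then $k=4$ and $q_3\ge y$, so $m$ is in
family~4. If $k\ge4$ and $q_3$ is unmarked, $m$ is in family~5.
\end{proof}

All terms of \eqref{eq:inequality} will be measured against
\[
  U:=\frac{2\sing H}{(\log N)^2}\asymp\frac{N}{n^2},\qquad\text{where}\quad
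  \sing:=\frac{p-1}{p-2}\prod_{q>2}\Bigl(1-\frac1{(q-1)^2}\Bigr).
\]

\section{The direct estimates}\label{sec:direct}

\begin{proposition}[direct terms]\label{prop:direct}
One has
\[
  S(\cA,z)\ge(4\log3-o(1))\,U,\qquad
  \sum_{\substack{z\le q<y\\ q\ \mathrm{marked}}}S(\cA_q,z)
  \le(4|\Omega|\log6+o(1))\,U .
\]
\end{proposition}

\begin{proof}
The map $m\mapsto N-2m$ is a bijection from $\cA$ onto the primes in
$(N/p,\,N/p+2H]$. Hence $X:=|\cA|\sim2H/\log N$. If $p\mid d$, then $\cA_d$ is
empty, and we put $g(d)=0$. If $p\nmid d$, the condition $d\mid m$ places the
prime $N-2m$ in the reduced class $N$ modulo $2d$, and we put
$g(d)=1/\varphi(2d)$. The function $g$ is multiplicative, with $g(2)=1/2$ and
$g(q)=1/(q-1)$ for $q\nmid2p$. Mertens' theorem gives
\begin{equation}\label{eq:V}
  V(w)=\prod_{q<w}(1-g(q))\sim\frac{e^{-\gamma}\sing}{\log w}
  \qquad(w\to\infty),
\end{equation}
and in particular $XV(z)\sim8e^{-\gamma}U$.

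Fix $0<\varepsilon<1/24$ and let $D=N^{1/2-\varepsilon}$. By
Lemma~\ref{lem:BV}(a), used with $\varepsilon/2$, the remainders
$E_d=|\cA_d|-g(d)X$ satisfy
\begin{equation}\label{eq:remainders}
  \sum_{d<D}|E_d|=o(U).
\end{equation}
The lower bound of Lemma~\ref{lem:linear}, with $s=4-8\varepsilon$, gives
\[
  S(\cA,z)\ge
  \Bigl(\frac{16\log(3-8\varepsilon)}{4-8\varepsilon}-o(1)\Bigr)U .
\]
Since $\varepsilon$ is arbitrary, the first assertion follows.

Now let $q=N^t$ with $1/8\le t<1/3$. Sift $\cA_q$ with main term $X/(q-1)$,
remainders $E_{qd}$ and level $D/q$. Here $s=4-8\varepsilon-8t$ lies in
$[1,3]$, so
\[
  S(\cA_q,z)\le\frac Uq\Bigl(\frac{2}{1/2-\varepsilon-t}+o(1)\Bigr)
  +\sum_d|E_{qd}|,
\]
where $d<D/q$ is composed of primes below $z$. The products $qd$ are distinct
as $q$ and $d$ vary, so \eqref{eq:remainders} bounds the total remainder. By
Lemma~\ref{lem:phases} and partial summation, the sum over marked $q$ is at
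most
\[
  \Bigl(|\Omega|\int_{1/8}^{1/3}\frac{2\,dt}{t(1/2-\varepsilon-t)}
  +o(1)\Bigr)U .
\]
As $\varepsilon\to0$, the integral tends to
$4\log\frac{t}{1/2-t}\big|_{1/8}^{1/3}=4\log6$.
\end{proof}

\section{The switched estimate}\label{sec:switch}

To bound $T_i$ we let $m$ run over products of primes and sift the numbers
$N-2m$. We need a form of this argument that keeps track of both the sizes and
the phases of the prime factors.

\subsection{Sizes and phases}

For $2\le k\le7$ write $t_k:=1-t_1-\dots-t_{k-1}$ and put
\[
  \Delta_k:=\{(t_1,\dots,t_{k-1}):\ 1/8\le t_1\le\dots\le t_k\}.
\]
For a closed polytope $\Pi\subset\Delta_k$ let
\[
  J(\Pi):=\int_\Pi\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k}.
\]

\begin{lemma}[switching]\label{lem:switch}
Fix such a polytope $\Pi$ and a closed set $K\subset\T^{k-1}$. Let $T$ count
the tuples of primes $(q_1,\dots,q_k)$ with
\[
  q_1\cdots q_k\in\cA,\qquad
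  \Bigl(\frac{\log q_i}{\log N}\Bigr)_{i<k}\in\Pi,\qquad
  (\ph{q_i})_{i<k}\in K .
\]
Then $T\le(4|K|J(\Pi)+o(1))\,U$.
\end{lemma}

\begin{proof}
We first cover the tuples by boxes. Fix an integer $L$ so large that
$\rho:=p^{1/L}$ satisfies $\rho^6<p/(p-1)$. For
$\mathbf j=(j_1,\dots,j_{k-1})\in\Z^{k-1}$ with coordinate sum $j$, let
$B_{\mathbf j}$ be the set of tuples of primes with
\[
  \rho^{j_i}<q_i\le\rho^{j_i+1}\quad(i<k),\qquad
  p^{-\delta}M\rho^{-j-k+1}\le q_k<M\rho^{-j}.
\]
Call $\mathbf j$ \emph{admissible} if
\[
  \prod_{i<k}\Bigl[\frac{j_i}{Ln},\frac{j_i+1}{Ln}\Bigr]\ \text{meets }\Pi,
  \qquad
  \prod_{i<k}\Bigl[\frac{j_i}{L},\frac{j_i+1}{L}\Bigr]\ \text{meets }K
  \text{ modulo one}.
\]
There are $O(n^{k-1})$ admissible boxes, and they contain every tuple counted
by $T$. In each of them $q_1\cdots q_k<\rho^{k-1}M<N/2$.

Next we count the tuples in these boxes. Put $t_i=j_i/(Ln)$ for $i<k$. In an
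admissible box, $q_i\asymp N^{t_i}$ and $t_i\ge1/8-o(1)$ for all $i\le k$. The
prime number theorem and the identity $\log N=Ln\log\rho$ give, uniformly,
\[
  |B_{\mathbf j}|\sim\eta_L\,\frac{H}{\log N}\,
  \frac{(Ln)^{1-k}}{t_1\cdots t_k},\qquad
  \eta_L:=\Bigl(\frac{\rho-1}{\log\rho}\Bigr)^{k-1}
  \frac{1-p^{-\delta}\rho^{1-k}}{1-p^{-\delta}} .
\]
The second condition of admissibility depends only on $\mathbf j$ modulo $L$.
It holds for a proportion $|K_L|$ of the residue classes, where $K_L$ is the
union of the closed grid cubes of side $1/L$ that meet $K$. Within each such
class, the sum over $\mathbf j$ is a Riemann sum of mesh $1/n$ for $J(\Pi)$.
The total number of tuples in admissible boxes is therefore
\begin{equation}\label{eq:Y}
  Y=\bigl(\eta_L|K_L|J(\Pi)+o(1)\bigr)\frac{H}{\log N}.
\end{equation}

Let $\cB$ be the sequence of the $Y$ numbers $N-2q_1\cdots q_k$. For large $n$
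they are prime to $2p$. Put $\tilde g(d)=1/\varphi(d)$ if $(d,2p)=1$, and
$\tilde g(d)=0$ otherwise. Fix a small $\varepsilon>0$ and let
$D=N^{1/2-\varepsilon}$. We claim that
\begin{equation}\label{eq:B-level}
  \sum_{d<D}\bigl||\cB_d|-\tilde g(d)Y\bigr|=o(U).
\end{equation}
Only $d$ prime to $2p$ contribute. For such $d$, the condition $d\mid N-2m$
places $m$ in a single reduced class modulo $d$. Within one box the primes vary
independently. The number of tuples with product $m$ is thus a convolution of
the kind in Lemma~\ref{lem:BV}(b), with $N_1=\rho^{j_1+1}$ and with second
factor bounded by $6!$. Apply that lemma with $A=10$ and sum over the $O(n^6)$
boxes; the total error is $o(U)$. It remains to remove the condition $(m,d)=1$
from the main terms. Each $m$ has at most seven prime factors, all above
$N^{1/9}$, so the cost is at most
\[
  Y\max_m\sum_{q\mid m}\ \sum_{\substack{d<D\\ q\mid d}}\frac1{\varphi(d)}
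  \ll YN^{-1/9}\log N=o(U).
\]
This proves \eqref{eq:B-level}.

A tuple counted by $T$ gives a prime term of $\cB$ greater than $N/p$, so
$T\le S(\cB,D^{1/2})$. On primes, $\tilde g$ differs from $g$ only at $2$.
Hence $\prod_{q<w}(1-\tilde g(q))=2V(w)$ for $w>2$, with $V$ as in
\eqref{eq:V}. The upper bound of Lemma~\ref{lem:linear} with $s=2$, followed by
\eqref{eq:Y}, yields
\[
  T\le\frac{4\sing Y}{\log D}+o(U)
  =\Bigl(\frac{4\eta_L|K_L|J(\Pi)}{1-2\varepsilon}+o(1)\Bigr)U .
\]
Finally let $\varepsilon\to0$ and $L\to\infty$. Then $\eta_L\to1$, and
$|K_L|\to|K|$ because $K$ is closed.
\end{proof}

\subsection{The five families}

The size conditions of Table~\ref{tab:families} lead to the integrals
\begin{gather*}
  J_1:=J(\Delta_2\cap\{t_1\ge\tfrac13\}),\qquad
  J_2:=J(\Delta_3\cap\{t_2\ge\tfrac13\}),\qquad
  J_3:=J(\Delta_3),\\
  J_4:=J(\Delta_4\cap\{t_3\ge\tfrac13\}),\qquad
  J_5:=\sum_{k=4}^7J(\Delta_k).
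\end{gather*}
Appendix~\ref{app:integrals} shows that
\begin{equation}\label{eq:J}
  J_1=\log2,\quad J_2<0.375,\quad J_3<1.22,\quad
  J_4\le\tfrac1{81},\quad J_5<0.327 .
\end{equation}

In family~3 all three phases are restricted, and their sum is nearly fixed.
Put
\[
  \Omega_0:=[-\theta,0]\cup[-\lambda-\theta,-\lambda],\qquad
  \sigma:=\ph M=-\theta-\lambda .
\]
Let $\alpha_1,\alpha_2$ be independent and uniform on $\T$, let
$\alpha_3=\sigma-\alpha_1-\alpha_2$, and define
\[
  \mu:=\Pr(\alpha_1\notin\Omega_0,\ \alpha_2\notin\Omega_0,\
  \alpha_3\in\Omega_0).
\]

\begin{lemma}[three phases]\label{lem:mu}
One has $\mu\le\kappa$. If $p=5$, then $\mu=\kappa-\frac32\kappa^2$.
\end{lemma}

\begin{proof}
The three variables are uniform and pairwise independent, and
$|\Omega_0|=\kappa$. Hence $\mu\le\kappa$, and inclusion--exclusion gives
$\mu=\kappa-2\kappa^2+\tau$, where $\tau$ is the probability that all three lie
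in $\Omega_0$.

Let $p=5$, so that $\theta+2\lambda=1$ and $\lambda>2\theta$. Write points of
$\Omega_0$ as $\alpha_i=-b_i\lambda-v_i$ with $b_i\in\{0,1\}$ and
$v_i\in[0,\theta]$, and put $b=b_1+b_2+b_3$. The relation
$\alpha_1+\alpha_2+\alpha_3=\sigma$ becomes
\[
  v_1+v_2+v_3\equiv\theta+(1-b)\lambda\pmod1 .
\]
For $b=0,1,2,3$ the right side is represented in $[0,1)$ by $\theta+\lambda$,
$\theta$, $2\theta+\lambda$ and $2\theta$, respectively. The left side lies in
$[0,3\theta]$, which excludes $b=0$ and $b=2$. Each of the four choices of
$(b_1,b_2,b_3)$ with $b\in\{1,3\}$ gives a triangle of area $\theta^2/2$ in the
$(v_1,v_2)$-plane. Thus $\tau=2\theta^2=\kappa^2/2$.
\end{proof}

\begin{proposition}[exceptional families]\label{prop:families}
Put
\[
  (w_1,\dots,w_5):=\bigl(\kappa,\ \kappa(1-\kappa),\ \mu,\
  \kappa(1-\kappa)^2,\ (1-\kappa)^3\bigr).
\]
Then $T_i\le(4w_iJ_i+O(\delta)+o(1))\,U$ for each $i$, with an absolute
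constant in $O(\delta)$.
\end{proposition}

\begin{proof}
If $q_1\cdots q_k<N$ and $z\le q_1\le\dots\le q_k$, the numbers
$t_i=\log q_i/\log N$, $i<k$, form a point of $\Delta_k$, because
$t_k\ge\log q_k/\log N$. We may therefore apply Lemma~\ref{lem:switch} to the
polytopes defining the $J_i$. Let $G$ be the closure of $\T\setminus\Omega$.
For families $1,2,4,5$ take, respectively,
\[
  K=\Omega,\qquad G\times\Omega,\qquad G^2\times\Omega,\qquad
  G^3\times\T^{k-4}.
\]
These sets have measure $w_i+O(\delta)$.

For family~3 note that $\ph m\in[\sigma-\delta,\sigma]$ when $m\in\cA$. Since
$q_3$ is marked, we may take
\[
  K=\{(\alpha_1,\alpha_2)\in G^2:\
  \sigma-\alpha_1-\alpha_2\in\Omega+[0,\delta]\}.
\]
The sets $G$ and $\Omega+[0,\delta]$ differ from $\T\setminus\Omega_0$ and
$\Omega_0$ by sets of measure $O(\delta)$. Hence $|K|=\mu+O(\delta)$.
\end{proof}

\section{Positivity and the main theorem}\label{sec:assembly}

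\begin{lemma}[positive balance]\label{lem:balance}
For every prime $p\ge5$,
\[
  \Lambda_p:=\log3-\kappa\log6-\sum_{i=1}^5w_iJ_i>0.01 .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:J}, the bounds $\log3>1.0986$ and $\log12<2.485$, and the
identity $\kappa\log6+w_1J_1=\kappa\log12$.

If $p\ge7$, then $\kappa\le2\log(7/6)/\log7<0.16$. Since $w_i\le\kappa$ for
$i\le4$ and $w_5\le1$,
\[
  \Lambda_p>1.0986-0.16\,(2.485+0.375+1.22+0.013)-0.327>0.1 .
\]

If $p=5$, then $\kappa=2\log(5/4)/\log5$ lies in $(0.2772,0.2773)$. With
Lemma~\ref{lem:mu} this gives
\begin{align*}
  \kappa\log12&<0.2773\cdot2.485<0.6891,\\
  w_2J_2&<0.2005\cdot0.375<0.0752,\\
  w_3J_3&<0.1620\cdot1.22<0.1977,\\
  w_4J_4&<0.1450/81<0.0018,\\
  w_5J_5&<0.3777\cdot0.327<0.1236 .
\end{align*}
The right sides add up to $1.0874$, so $\Lambda_5>0.011$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
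Propositions~\ref{prop:inequality}, \ref{prop:direct} and~\ref{prop:families}
give
\[
  I_p(n)\ge\bigl(4\Lambda_p-O(\delta)-o(1)\bigr)U .
\]
Fix $\delta$ so small that the term $O(\delta)$ is below $0.02$. Then
$I_p(n)\ge0.01\,U\gg p^n/n^2$ for all large $n$. In particular $\Gamma_p$ has
infinitely many indecomposable elements and is not finitely generated.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $n\ge2$ and let $x=a/N$ be indecomposable, with $p\nmid a$. Applying
Lemma~\ref{lem:criterion} to the divisor $1$ shows that $x$ and $1-x$ exceed
$1/p$. Both are therefore below $1-1/p=p^{-\theta}$. By the same lemma, neither
$a$ nor $N-a$ has a divisor with phase in $(-\theta,0)$.

Fix $0<\varepsilon<1$. For each irrational $\alpha\in\T$ there is an integer
$h\ge1$ with $h\alpha\in(-\theta,0)$. There is then an open arc about $\alpha$
such that every sum of $h$ of its points lies in $(-\theta,0)$. These arcs
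cover a set of full measure, so finitely many of them have a union $W$ with
$|W|>1-\varepsilon$. Let $h_0$ be the sum of the corresponding integers $h$.
By the pigeonhole principle, an integer with at least $h_0$ distinct prime
factors of phase in $W$ has a divisor of phase in $(-\theta,0)$. Thus $a(N-a)$
has fewer than $2h_0$ such prime factors.

Let $\mathcal Q$ be the set of primes $q<N^{1/u}$ with $q\nmid2p$ and
$\ph q\in W$, where $u$ is as in Lemma~\ref{lem:fund}. Form a random set
$\mathcal P\subset\mathcal Q$ by keeping each prime independently with
probability $1-\varepsilon$. For each $a$ as above, $a(N-a)$ has no prime
factor in $\mathcal P$ with probability at least $\varepsilon^{2h_0}$.
Lemmas~\ref{lem:fund} and~\ref{lem:phases} now give
\[
  \varepsilon^{2h_0}I_p(n)
  \le2N\,\mathbb E\prod_{q\in\mathcal P}\Bigl(1-\frac2q\Bigr)
  =2N\prod_{q\in\mathcal Q}\Bigl(1-\frac{2(1-\varepsilon)}q\Bigr)
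  \ll Nn^{-2(1-\varepsilon)^2}.
\]
Since $\varepsilon$ is arbitrary, the upper bound follows.
\end{proof}

\section{Read-once polynomials over finite fields}\label{sec:poly}

As $p$ is odd, $|1-2x|\in\Gamma_p$ for every $x\in\Gamma_p$. Call $x$
\emph{strongly indecomposable} if $x$, $1-x$ and $|1-2x|$ are all irreducible.

\begin{lemma}[two-point laws]\label{lem:twopoint}
Let $x$ be strongly indecomposable. Consider a read-once polynomial over a
finite field, on independent inputs whose laws have atoms in $\Z[1/p]$. If its
law is supported on two points, with masses $x$ and $1-x$, then the same is
true of one of its inputs.
\end{lemma}

\begin{proof}
Take a smallest subformula whose law has this form, and suppose that it is not
a leaf. It is $Z_1+Z_2$ or $Z_1Z_2$, where $Z_1,Z_2$ are independent and their
laws have atoms in $\Z[1/p]$. If one of them were almost surely constant, the
output would be an injective function of the other, contrary to minimality.
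So both are nonconstant, and in particular each takes a nonzero value. Addition
of such a value and multiplication by it are injective. Hence each $Z_i$ takes
exactly two values. Denote their probabilities by $v_i$ and $1-v_i$; they lie
in $\Gamma_p$.

Suppose that the gate is a sum, or a product in which neither factor takes the
value zero. Then its $2\times2$ table of values is a Latin square. One output
mass is $v_1v_2+(1-v_1)(1-v_2)$, and so $|1-2x|=|1-2v_1|\,|1-2v_2|$ is
reducible.

Otherwise the gate is a product and, say, $Z_1$ takes the value zero. The
output then has only one nonzero value, so the same holds for $Z_2$. Thus
$\Pr(Z_1Z_2\ne0)=\Pr(Z_1\ne0)\Pr(Z_2\ne0)$ is a factorization of $x$ or $1-x$
in $\Gamma_p$. Both cases contradict the hypothesis.
\end{proof}

\begin{lemma}[three irreducible fractions]\label{lem:strong}
There is an absolute constant $p_0$ such that, for every prime $p\ge p_0$ and
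all large $n$, some fraction with reduced denominator $p^n$ is strongly
indecomposable.
\end{lemma}

\begin{proof}
Assume $p>24$. In this proof put $z=N^{1/u}$, with $u$ from
Lemma~\ref{lem:fund}, and $H=N/72$. For $N/24<m<N/18$ let $x=6m/N$. The numbers
$x$, $1-x$ and $1-2x$ then all exceed $1/4$.

The polynomial $m(N-6m)(N-12m)$ has one root modulo each of $2$, $3$ and $p$,
and three roots modulo every other prime. Call $m$ a \emph{survivor} if the
value of this polynomial has no prime factor below $z$. By
Lemma~\ref{lem:fund} there are at least $HV/2$ survivors, where $V>0$ is the
product in that lemma. For large $n$ we have $z>p$, so the three numerators
$6m$, $N-6m$ and $N-12m$ of a survivor are prime to $p$.

Suppose that one of the three fractions of a survivor is reducible. By
Lemma~\ref{lem:criterion}, its numerator has a divisor $e\le\sqrt N$ in
$(p^i/4,p^i)$ for some $1\le i\le n$. Write $e=cd$, where $c\mid6$ and $d$
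divides one of $m$, $N-6m$, $N-12m$. Then $d$ has no prime factor below $z$,
and $1<p^i/24<d<p^i$. In particular $p^i>z$.

Let $\mathcal D$ be the set of integers $d\le\sqrt N$ with no prime factor
below $z$ that lie in such an interval $(p^i/24,p^i)$. We use the standard
sieve bound $O(t/\log z)$ for the number of integers up to $t\ge z$ with no
prime factor below $z$ \cite[Chapter~III.6]{Ten}. It gives, with absolute
constants,
\[
  \sum_{d\in\mathcal D}\frac1d\ll\frac{n}{\log z}=\frac{u}{\log p}.
\]
Given $d\in\mathcal D$ and one of the three linear forms, divisibility by $d$
places $m$ in a single class modulo $d$. Write $m=m_0+dm'$. Then $m'$ runs over
an interval of length $H/d\ge N^{1/3}$, and the number of excluded classes
modulo each $q<z$ is unchanged. By Lemma~\ref{lem:fund}, this class contains at
most $2HV/d$ survivors.

The number of survivors with a reducible fraction is therefore $O(HV/\log p)$,
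with an absolute constant. If $p$ is large enough, this is less than $HV/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:strong} there are infinitely many strongly indecomposable
$x\in\Gamma_p$. Only finitely many of them are atoms of laws in $\Sigma$. For
each of the others, Lemma~\ref{lem:twopoint} shows that the law $(1-x,x)$ on
$\{0,1\}$ is not attained.
\end{proof}

\begin{remark}[small primes]
We have not computed $p_0$. Theorem~\ref{thm:main} covers every prime $p\ge5$
for AND, OR and NOT, but our argument does not decide whether adding the
exclusive-or gate restores finite generation for primes $5\le p<p_0$.
\end{remark}

\appendix

\section{The five integrals}\label{app:integrals}

We verify \eqref{eq:J}. The basic formula is
\begin{equation}\label{eq:basic}
  \int_a^{s/2}\frac{dt}{t(s-t)}=\frac1s\log\frac{s-a}{a}
  \qquad(0<a\le s/2).
\end{equation}
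With $s=1$ it gives $J_1=\log2$ and $J(\Delta_2)=\log7$.

\paragraph{The integral $J_2$.}
Integrate over $t_2$ by \eqref{eq:basic}, and use the tangent bound
$\log w\le\log\frac43+\frac34w-1$ at $w=2-3t$. This gives
\[
  J_2=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt
  \le\Bigl(\log\frac43+\frac12\Bigr)\log\frac72-\frac94\log\frac{21}{16}
  <0.98679-0.61184<0.375 .
\]

\paragraph{The integral $J_3$.}
Integrate over $t_2$ and substitute $v=1/t_1-1$. Let
$\operatorname{Li}_2(w)=\sum_{j\ge1}w^j/j^2$. The function
$\frac12\log^2v+\operatorname{Li}_2(1/v)$ is a primitive of $\log(v-1)/v$, and
by Euler's evaluation of $\operatorname{Li}_2(1/2)$ it equals $\pi^2/12$ at
$v=2$. Hence
\[
  J_3=\int_2^7\frac{\log(v-1)}{v}\,dv
  =\frac12\log^27+\operatorname{Li}_2\Bigl(\frac17\Bigr)-\frac{\pi^2}{12}.
\]
The three terms are $1.89328\ldots$, $0.14831\ldots$ and $0.82246\ldots$, so
\begin{equation}\label{eq:J3}
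  1.2191<J_3<1.2192 .
\end{equation}

\paragraph{The integral $J_4$.}
Put $s=t_1+t_2\in[1/4,1/3]$ and apply \eqref{eq:basic} to $t_1$ and to $t_3$.
Since $s(1-s)\ge3/16$ and $\log w\le w-1$,
\[
  J_4=\int_{1/4}^{1/3}\frac{\log(8s-1)\log(2-3s)}{s(1-s)}\,ds
  \le\frac{16}{3}\int_{1/4}^{1/3}(8s-2)(1-3s)\,ds=\frac1{81}.
\]

\paragraph{The integral $J_5$.}
Let $\omega$ be Buchstab's function. It is continuous, with $v\omega(v)=1$ on
$[1,2]$ and $(v\omega(v))'=\omega(v-1)$ for $v>2$. It takes values in $[1/2,1]$
and tends to $e^{-\gamma}$. The number of integers up to $N$ with no prime
factor below $N^{1/8}$ is asymptotic to $8\omega(8)N/\log N$; see
\cite[Chapter~III.6]{Ten} for these facts. Counting the same integers by their
number of prime factors, with the prime number theorem, gives
\begin{equation}\label{eq:buchstab}
  8\omega(8)=1+\sum_{k=2}^7J(\Delta_k)=1+\log7+J_3+J_5 .
\end{equation}
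We have $|\omega'|\le1$ almost everywhere, and
$v\omega'(v)=-\int_{v-1}^v\omega'(t)\,dt$ for $v>2$. By induction,
$|\omega'(v)|\le1/j!$ for $v>j\ge2$. Therefore
\[
  |\omega(8)-e^{-\gamma}|\le\sum_{j\ge8}\frac1{j!}<3\cdot10^{-5}.
\]
As $e^{-\gamma}<0.56146$, we obtain $8\omega(8)<4.492$. Now \eqref{eq:J3},
\eqref{eq:buchstab} and $\log7>1.9459$ yield
\[
  J_5<4.492-1-1.9459-1.2191=0.327 .
\]

\end{document}
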